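# Extended MSO Model Counting via Small Vertex Integrity, and a Counting Analogue of Lenstra's Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima and Otachi showed that model checking for MSO with linear global and local cardinality constraints is fixed-parameter tractable parameterized by vertex integrity. We show that the solutions can also be counted exactly. For an $n$-vertex graph of vertex integrity $k$ and a formula of size $\ell$, with coefficients written in unary, the running time is $2^{2^{O(k^2\ell)}}\cdot\tilde O(n)$. The dependence on $k$ is optimal under ETH. Solutions of minimum weight can be counted and sampled uniformly in fixed-parameter time, and counting extends to solutions that include an isomorphism or a linear order. The main tool is a replacement for Lenstra's algorithm in counting problems. It also counts the $0/1$ solutions of $m$ linear inequalities in $n$ variables, with coefficients bounded by $\Delta$, in time $(\Delta+1)^{O(m^2)}n^{O(1)}$.

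**Keywords:** vertex integrity, monadic second-order logic, cardinality constraint, parameterized counting, integer programming

## 1 Introduction

Courcelle's theorem [5] decides every property expressible in monadic second-order logic (MSO) on graphs of bounded treewidth. Its underlying algorithm does more than decide. It also finds solutions of minimum weight and counts them [1, 6], and hence it can generate them uniformly at random.

MSO cannot compare the sizes of sets, so it misses problems such as Equitable Coloring and Bounded-Degree Vertex Deletion. Many such problems are W[1]-hard parameterized by treedepth, but fixed-parameter tractable parameterized by *vertex integrity* [15]. This parameter is small when a few vertices separate the graph into small components.

These algorithms, like many others in parameterized complexity, follow one scheme. They sort the parts of the input into few types, introduce an integer variable for each way of treating a part of each type, and apply Lenstra's algorithm [24]. The scheme does not count. A feasible integer point stands for many solutions, and their number is a product of multinomial coefficients that changes from point to point. Barvinok's algorithm [2] counts the points, but not with these weights. Dynamic programming handles the weights, but it pays a factor of about $n$ for every constraint. We show that this cost can be avoided.

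**Meta-theorems with cardinality constraints.** Ganian and Obdržálek [13] studied MSO with *global* constraints, which are linear inequalities on the sizes of the solution sets. Knop, Koutecký, Masařík, and Toufar [21] combined them with *local* constraints, which bound the number of neighbors that each vertex has in a solution set. They proved that model checking for the resulting logic $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ is fixed-parameter tractable parameterized by neighborhood diversity. Gima and Otachi [16] proved the same for vertex integrity, also for the version $\mathsf{GSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ with edge sets.

Gima and Otachi left two questions. The first asks for a meta-theorem that covers more problems; their examples include Subgraph Isomorphism, Maximum Common Subgraph, Imbalance, and Precoloring Extension. The second concerns the gap between their triple-exponential estimate of the running time and the double-exponential lower bound of Lampis and Mitsou [23].

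Later work includes approximate evaluation of size comparisons on graphs of bounded treewidth [10], a meta-theorem for Strict NP on graphs of bounded treedepth [8], and fixed-parameter algorithms for 4-block integer programming [19, 22]. These results concern decision and optimization. For counting with $s$ free variables on graphs of vertex integrity $k$, we know of no earlier bound better than the $f(k,\ell)\,n^{O(sk)}$ of dynamic programming.

**Our results.** We count the solutions of a $\mathsf{GSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ formula in time $2^{2^{O(k^2\ell)}}\tilde O(n)$ (Theorem 3.6). Under ETH, time $2^{2^{o(k^2)}}n^{O(1)}$ is impossible even for deciding one fixed MSO formula [23]. With binary weights, we count and sample the optimal solutions in fixed-parameter time. The size $\ell$ includes the coefficients of the global constraints, but not their right-hand sides or the local bounds. Large coefficients, which the decision algorithm of [16] permits, are discussed in Section 5.

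These results rest on two statements that do not mention graphs.

- A coefficient of a product of powers $Q_1^{n_1}\cdots Q_T^{n_T}$ in $r$ variables can be computed in time $(2+\sum_t\deg Q_t)^{O(r)}$ times a polynomial of fixed degree (Theorem 3.2).
- A product of powers, factorials, and inverse factorials can be summed over the integer points of a polytope in fixed-parameter time. The parameter is the constraint matrix, and the range of the variables is given in unary (Theorem 4.2).

The second statement is what the scheme above needs for counting. We use it to extend the meta-theorem to isomorphisms and linear orders (Theorem 4.1). This covers the counting versions of Subgraph Isomorphism, Maximum Common Subgraph, and Imbalance. Appendix A gives further applications.

Tractability of decision does not always carry over to counting. In Appendix B we show that counting is #W[1]-hard for Precoloring Extension parameterized by vertex integrity, and for integer programs with few constraints when the variables have large ranges.

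**Sources of the techniques.** The recurrence in Lemma 3.1 adapts the *deformation recurrence* that Harvey [18] introduced for computing zeta functions. The idea of passing from powers of $\sum_j z_j^M$ to powers of an arbitrary polynomial, while storing only a small window of coefficients, is his. We extend it to inequalities, to many factors, and to factorial weights. The existence of recurrences for such sums is familiar from the theory of holonomic functions [25], but an algorithm must also avoid the points where the recurrences degenerate. Section 3.3 uses the Steinitz lemma in the manner of Eisenbrand and Weismantel [11], and Section 3.4 follows the shape argument of [16].

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$. We write $[a,b]$ for an interval of integers and $[b]$ for $[1,b]$. For $u\in\mathbb N^r$, let $|u|=\sum_j u_j$ and $z^u=\prod_j z_j^{u_j}$. The coefficient of $z^u$ in a power series $F$ is $[z^u]F$, and $e_j$ is the $j$th unit vector. Running times account for the bit lengths of numbers, and $\tilde O(x)$ means $x(\log x)^{O(1)}$.

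### 2.1 Graphs and colored graphs

Let $G=(V,E)$ be a simple graph with $n$ vertices. Each edge $\{u,v\}$ gives two *arcs* $(u,v)$ and $(v,u)$, and the arc $(u,v)$ *leaves* $u$. Let $U$ be the set of all vertices and arcs. The graph $G^\circ$ on $U$ is obtained by replacing each edge $\{u,v\}$ with the path $u,(u,v),(v,u),v$. A *colored graph* is a graph together with a list of subsets of $U$, called colors. One of the colors is always $V$.

### 2.2 Vertex integrity

A *$\mathrm{vi}(k)$-set* is a set $S\subseteq V$ of at most $k$ vertices such that every component of $G-S$ has at most $k-|S|$ vertices. The vertex integrity $\mathrm{vi}(G)$ is the least $k$ for which such a set exists. One can be found in time $O(k^{k+1}n)$ [9].

### 2.3 MSO and its extension

MSO formulas use adjacency, equality, membership, colors, Boolean connectives, and quantifiers over vertices and vertex sets. We need one fact about them.

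**Lemma 2.1** (Lampis and Mitsou [23])**.** *Let $H$ be a vertex-colored graph and $\psi$ a closed MSO formula with at most $q$ quantifiers. Let $A_1,\dots,A_h$ be disjoint sets of at most $\kappa$ vertices each, such that any two are exchanged by an automorphism of $H$ that fixes all other vertices. If $h>q2^{\kappa q}$, then $H\models\psi$ if and only if $H-A_1\models\psi$.*

An *extended formula* consists of the following.

- An MSO formula $\varphi$ over the colored graph $G^\circ$, with free set variables $X_1,\dots,X_s$. It may use *global constraints* $a_1|X_1|+\dots+a_s|X_s|\le b$, with integers $a_i$ and $b$, as atoms.
- A *local constraint*, that is, an interval $\alpha_i(v)$, for each $i\in[s]$ and $v\in V$.

A *solution* is a tuple $\mathbf X=(X_1,\dots,X_s)$ of subsets of $U$ that satisfies $\varphi$ and in which, for all $i$ and $v$, the number of arcs of $X_i$ leaving $v$ lies in $\alpha_i(v)$. The *size* $\ell$ is the sum of the length of $\varphi$, the number of colors, $s$, and the absolute values of all coefficients $a_i$. We may assume that all other numbers have $O(\log(\ell n))$ bits, since larger bounds are trivially true or trivially false.

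Every $\mathsf{GSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ formula of [16] translates into an extended formula, with a bijection between solutions and a constant-factor increase in size. An edge set becomes a set of arcs closed under reversal, and the global constraints are rescaled accordingly. A bound on $|X_i\cap N(v)|$ becomes a local constraint on a new variable that $\varphi$ forces to equal $\{(u,w): w\in X_i\}$.

## 3 Model counting algorithm

We first outline the algorithm. After a bounded number of guesses, a solution is a choice of one labeling for each component of $G-S$, subject to a bounded number of linear inequalities. Components of the same type have the same generating polynomial. The number of solutions is therefore a sum of coefficients of a product of powers of a few small polynomials.

The product has too many coefficients to expand. Instead, we multiply a suitable series by a high power of $\sum_j z_j^M$, which makes all coefficients near the desired position vanish. We then lower the power one step at a time. A bounded window of coefficients at one step determines the same window at the next.

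### 3.1 Extracting a coefficient

**Lemma 3.1.** *Let $P=\sum_a P_az^a\in\mathbb Z[z_1,\dots,z_r]$ have no constant term, degree at most $d\ge1$, and coefficients of at most $\beta$ bits. Given $P$, $b\in\mathbb N^r$, and $J\subseteq[r]$, one can compute*
$$[z^b]\ \frac{\exp(P)}{\prod_{j\in J}(1-z_j)}$$
*in time $(d+1)^{O(r)}\,\tilde O(\beta(|b|+1))$.*

*Proof.* Put $M=d+1$ and $W=z_1^M+\dots+z_r^M$. For $I\subseteq[r]$, $u\in\mathbb N^r$, and $h\in\mathbb N$, define
$$F_I=\frac{\exp(P)}{\prod_{j\in I}(1-z_j)},\qquad f_h(I,u)=[z^b]\ z^u\,\frac{W^h}{h!}\,F_I,\qquad \delta_h(u)=|b|-|u|-Mh .$$
We want $f_0(J,0)$.

The polynomial $z^uW^h$ is homogeneous, so only the part of $F_I$ of degree $\delta_h(u)$ contributes to $f_h(I,u)$. Hence $f_h(I,u)=0$ if $\delta_h(u)<0$. If $\delta_h(u)=0$, then
$$f_h(I,u)=\begin{cases}\prod_j 1/((b_j-u_j)/M)! & \text{if } b-u\in M\mathbb N^r,\\ 0&\text{otherwise.}\end{cases}\tag{0}$$

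**Step 1. Four identities.** For all $h$, $I$, and $u$,
$$M f_h(I,u+Me_j)=(b_j-u_j)f_{h+1}(I,u)-\sum_a a_jP_a\,f_{h+1}(I,u+a)\qquad(j\notin I),\tag{1}$$
$$f_h(I,u+e_j)=f_h(I,u)-f_h(I\setminus\{j\},u)\qquad(j\in I),\tag{2}$$
$$\delta_h(u)\,f_h(\emptyset,u)=\sum_a|a|\,P_a\,f_h(\emptyset,u+a),\tag{3}$$
$$(h+1)f_{h+1}(I,u)=\sum_{j=1}^r f_h(I,u+Me_j).\tag{4}$$

For (1), apply $z_j\,\partial/\partial z_j$ to $z^uW^{h+1}F_I/(h+1)!$ and compare the coefficients of $z^b$. This operator multiplies that coefficient by $b_j$. Since $j\notin I$, it maps $F_I$ to $(\sum_a a_jP_az^a)F_I$.

Identity (2) follows from $(1-z_j)F_I=F_{I\setminus\{j\}}$, and (4) follows from $W^{h+1}=W\cdot W^h$.

For (3), use the operator $\sum_j z_j\,\partial/\partial z_j$. It multiplies the degree-$\delta$ part of a series by $\delta$, and it maps $\exp(P)$ to $(\sum_a|a|P_az^a)\exp(P)$.

**Step 2. Lowering $h$.** Call $u$ *low* if $|u|\le rM$, and *high* if $rM<|u|\le(r+1)M$. A high vector has a coordinate $u_j\ge M$. Let $\mathbf f_h$ be the table of the values $f_h(I,u)$ for all $I$ and all low or high $u$. Its size is
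$$R=2^r\binom{(r+1)M+r}{r}=M^{O(r)}.$$
The table is zero for $h=\lfloor|b|/M\rfloor+1$. We compute $\mathbf f_h$ from $\mathbf f_{h+1}$, treating the sets $I$ in order of increasing size. Recall that $1\le|a|<M$ whenever $P_a\ne0$.

First let $I=\emptyset$. For a high $u$, choose $j$ with $u_j\ge M$ and apply (1) to $u-Me_j$. Its right-hand side uses only entries of $\mathbf f_{h+1}$. Then treat the low vectors in order of decreasing $|u|$. Use (0) if $\delta_h(u)=0$, and (3) otherwise. Every vector $u+a$ in (3) is low or high and has already been treated.

Now let $I\ne\emptyset$, and first let $u$ be low. In the sum in (4), the terms with $j\notin I$ are determined by $\mathbf f_{h+1}$ through (1). For $j\in I$, repeated use of (2) gives
$$f_h(I,u+Me_j)=f_h(I,u)-\sum_{i=0}^{M-1}f_h(I\setminus\{j\},u+ie_j),$$
and the last sum is already known. Thus (4) determines $|I|\cdot f_h(I,u)$. Finally, treat the high vectors in order of increasing $|u|$. Choose $j$ with $u_j\ge M$. Apply (1) to $u-Me_j$ if $j\notin I$, and apply (2) to $u-e_j$ if $j\in I$.

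**Step 3. Running time.** Apart from the uses of (0), each entry is an integer combination of earlier entries divided by a nonzero integer. All these integers have $O(\beta+\log(|b|+R))$ bits.

Formula (0) is used only when $0\le|b|-Mh\le rM$, that is, for the first $r+1$ tables at most. We compute these tables directly. This takes $R^{O(1)}$ operations on fractions of $R^{O(1)}\tilde O(\beta(|b|+1))$ bits.

For each remaining $h$, Step 2 has the form $\mathbf f_h=A_h\mathbf f_{h+1}/c_h$, where $A_h$ is an integer matrix and $c_h$ is a nonzero integer. Running Step 2 symbolically produces $A_h$ and $c_h$, with $R^{O(1)}(\beta+\log(|b|+2))$ bits per number. We multiply the at most $|b|$ matrices along a balanced binary tree, and likewise the numbers $c_h$. Each level of the tree holds $R^{O(1)}\tilde O(\beta(|b|+1))$ bits in total. Fast integer multiplication gives the stated bound. ∎

**Theorem 3.2.** *Let $Q_1,\dots,Q_T\in\mathbb Z[z_1,\dots,z_r]$ have degree at most $d$ and coefficients of at most $\beta$ bits. Let $n_1,\dots,n_T$ be positive integers with sum $n$, and let $b\in\mathbb N^r$ and $J\subseteq[r]$. Consider the sum of $[z^u]\prod_tQ_t^{n_t}$ over all $u$ with $u_j\le b_j$ for $j\in J$ and $u_j=b_j$ for $j\notin J$. This sum can be computed*

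*(a) in time $(d+2)^{O(r+T)}\,\tilde O(\beta n)$, and*

*(b) in time $(D+2)^{O(r)}(\beta n)^{O(1)}$, where $D=\sum_t\deg Q_t$.*

*Proof.* (a) The product has degree at most $dn$, so we may assume that $b_j\le dn$ for all $j$. With new variables $y_1,\dots,y_T$, the sum equals
$$\Big(\prod_t n_t!\Big)\cdot[y_1^{n_1}\cdots y_T^{n_T}z^b]\ \frac{\exp(\sum_t y_tQ_t)}{\prod_{j\in J}(1-z_j)} .$$
Lemma 3.1 applies with $r+T$ variables and degree $d+1$.

(b) Put $B=D+2$ and write $n_t=\sum_i n_{t,i}B^i$ in base $B$. Then
$$\prod_tQ_t^{n_t}=\prod_{i=0}^{\lfloor\log_Bn\rfloor}\hat Q_i^{\,B^i},\qquad\text{where }\hat Q_i=\prod_tQ_t^{n_{t,i}} .$$
Each $\hat Q_i$ has degree at most $B^2-2$, and its coefficients have $O(BT(\beta+r\log B))$ bits. Since $T\le n$, it can be expanded within the claimed time. Apply (a) to the new product, whose exponents sum to at most $2n$. The first factor of the running time becomes $B^{O(r+1+\log_Bn)}=B^{O(r)}n^{O(1)}$. ∎

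### 3.2 Counting feasible selections

The following problem connects Theorem 3.2 with formulas. We assume $m,\Delta\ge1$.

> **#Selection**
>
> **Input:** A vector $b\in\mathbb Z^m$ and nonempty lists $L_1,\dots,L_n$ of at most $\omega$ *options* each. Every option $o$ has a vector $a(o)\in[-\Delta,\Delta]^m$.
>
> **Task:** Count the *feasible selections*, that is, the tuples $(o_1,\dots,o_n)\in L_1\times\dots\times L_n$ with $\sum_i a(o_i)\le b$.

**Corollary 3.3.** *Suppose that the lists, viewed as multisets of vectors, take at most $T$ distinct values. Then #Selection can be solved in time $(m\Delta+2)^{O(m+T)}\tilde O(n\omega)$, and also in time $(Tm\Delta+2)^{O(m)}(n\omega)^{O(1)}$.*

*Proof.* Give the list $L_i$ the polynomial $\sum_{o\in L_i}z^{a(o)+\Delta\mathbf 1}$, which has degree at most $2m\Delta$. The answer is the sum of the coefficients of the product of these polynomials over all exponents $u\le b+n\Delta\mathbf 1$. It is zero if this bound has a negative entry. Otherwise, group equal factors and apply Theorem 3.2 with $J=[m]$. ∎

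### 3.3 Counting optimal selections

Now give each option $o$ an integer cost $c(o)$, written in binary. A feasible selection is *optimal* if its total cost is minimum. The costs may make all lists different, so we need another argument to recover a bounded number of types.

We use the Steinitz lemma [17]: vectors in $\mathbb R^m$ of $\infty$-norm at most $\rho$ that sum to zero can be ordered so that every partial sum has $\infty$-norm at most $m\rho$. If the vectors are integral and there are more than $(2m\rho+1)^m$ of them, then two nonempty partial sums coincide. Hence every such integral family can be partitioned into zero-sum parts of size at most $(2m\rho+1)^m$.

**Theorem 3.4.** *The optimal cost and the number of optimal selections can be computed in time $f(m,\Delta,\omega)$ times a polynomial in the input length, for a computable function $f$. Given $j$, the $j$th optimal selection in lexicographic order can be computed within the same bound.*

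*Proof.* **Step 1. Reduced costs.** Consider the linear program that minimizes $\sum_oc(o)x_o$ subject to
$$\sum_{o\in L_i}x_o=1\ \ (i\in[n]),\qquad\sum_o a(o)x_o+\sigma=b,\qquad x,\sigma\ge0 .$$
If it is infeasible, there is no feasible selection. Otherwise, compute an optimal vertex $(x^*,\sigma^*)$ and an optimal dual solution. The vertex has at most $n+m$ nonzero coordinates. Thus all but at most $m$ lists are *integral*, meaning that they contain an option $o_i^*$ of value 1.

The dual solution gives a vector $y\in\mathbb Q^m_{\ge0}$. For $o\in L_i$, define
$$\bar c(o)=c(o)+y\cdot a(o)-\min_{o'\in L_i}\big(c(o')+y\cdot a(o')\big)\ \ge0 ,$$
and call $o$ *tight* if $\bar c(o)=0$. By complementary slackness, every option with $x_o^*>0$ is tight, and $\sigma^*_j=0$ whenever $y_j>0$. Up to an additive constant, a selection with slack $\sigma=b-\sum_ia(o_i)$ has cost
$$\sum_i\bar c(o_i)+y\cdot\sigma.\tag{5}$$

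**Step 2. Optimal selections are almost tight.** Let $L=(4m\Delta+1)^m$ and $K=m(L+1)$. We claim that every optimal selection has at most $K$ non-tight options, and that its slack satisfies $\sigma_j\le K$ whenever $y_j>0$.

Fix an optimal selection. Form a family consisting of

- the vector $a(o_i^*)-a(o_i)$ for each integral list $L_i$, and
- $\lfloor|\sigma_j^*-\sigma_j|\rfloor$ copies of $\operatorname{sign}(\sigma_j^*-\sigma_j)\,e_j$ for each $j\in[m]$.

Subtracting the equations satisfied by the selection from those satisfied by $(x^*,\sigma^*)$ shows that the sum of this family has $\infty$-norm less than $2m\Delta+1$. The sum is integral. We can therefore make it zero by adding $m$ integral *correction* vectors of $\infty$-norm at most $2\Delta$. Partition the resulting family into zero-sum parts of size at most $L$.

Consider a part without correction vectors, and replace $o_i$ by $o_i^*$ in each list represented in it. The slack changes by the sum of the signed unit vectors in the part. Each of its coordinates stays between $\sigma_j$ and $\sigma_j^*$, so the new selection is feasible. No term of (5) increases. By optimality, the part contains no list with $\bar c(o_i)>0$ and no unit vector for a coordinate with $y_j>0$. The other parts have at most $mL$ members in total, and at most $m$ lists are not integral. This proves the claim.

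**Step 3. Counting.** The *kind* of a list is the multiset of vectors of its tight options. A *deviation* chooses one non-tight option from each of at most $K$ lists. Its *signature* records the sum of the chosen vectors and the number of lists of each kind that it uses. The numbers of kinds and of signatures are bounded in terms of $m$, $\Delta$, and $\omega$. By dynamic programming over the lists, compute for every signature the minimum reduced cost of a deviation and the number of deviations that attain it.

Enumerate a signature together with values $\sigma_j\in[0,K]$ for the coordinates with $y_j>0$. Count the ways to complete a deviation of this signature, using tight options from the other lists, to a feasible selection with these slack values. This number is the same for all deviations of the signature, and Corollary 3.3 computes it with at most $2m$ inequalities.

Each enumerated choice thus describes a set of feasible selections, formed by the cheapest deviations and their completions. The set has a known size and a common cost, and different choices give disjoint sets. Every optimal selection belongs to one of them. Indeed, Step 2 places it within the enumerated range. Its deviation is a cheapest one, because a cheaper deviation of the same signature would have a completion with the same prescribed slacks. We output the least cost of a nonempty set, and the total size of the sets of that cost.

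To find the $j$th optimal selection, fix the options one list at a time and use the algorithm to count the optimal extensions of each choice. ∎

### 3.4 From formulas to linear inequalities

Let $S$ be a $\mathrm{vi}(k)$-set. The *core* consists of $S$ and the arcs with both ends in $S$. The *cell* of a component $C$ of $G-S$ consists of the vertices of $C$ and the arcs with at least one end in $C$. The core and the cells partition $U$, and each has at most $k^2$ elements.

Two cells $A$ and $A'$ have the same *type* if there is a color-preserving isomorphism from $G^\circ[A\cup S]$ to $G^\circ[A'\cup S]$ that fixes $S$ pointwise and preserves the sets $\alpha_i(v)\cap[0,k-1]$. A vertex outside $S$ has degree less than $k$, so these sets describe its local constraints. A type is specified by a graph on at most $k$ vertices, the colors of at most $k^2$ elements, and at most $ks$ subintervals of $[0,k-1]$. Hence there are $2^{O(k^2\ell)}$ types.

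Let $n_t$ be the number of cells of type $t$. We fix a representative of each type and an isomorphism from each cell to its representative. By trying all vertex orders within each component, these data can be computed in time $2^{O(k^2\ell)}\tilde O(n)$.

A *labeling* assigns a subset of $[s]$ to each element. A tuple $\mathbf X$ is the same as a labeling $\lambda_0$ of the core together with a labeling of every cell. Its *profile* is the vector $x$ in which $x_{t,\lambda}$ is the number of cells of type $t$ that carry the labeling $\lambda$ of the representative. The profile has $2^{O(k^2\ell)}$ coordinates.

**Lemma 3.5.** *In time $2^{2^{O(k^2\ell)}}\tilde O(n)$, one can partition the solutions into $2^{2^{O(k^2\ell)}}$ possibly empty cases of the following form. A case consists of all tuples with a given core labeling $\lambda_0$ whose profile satisfies a given system $Ax\le b$. The integer matrix $A$ has $2^{O(k^2\ell)}$ rows and entries of absolute value at most $k^2\ell$.*

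*Proof.* Put $\theta=\ell\,2^{k^2\ell}$. Enumerate the core labeling $\lambda_0$, the truth values $\gamma$ of the global constraints, and the truncated profile $\bar x_{t,\lambda}=\min(x_{t,\lambda},\theta)$. There are $2^{2^{O(k^2\ell)}}$ choices, and every tuple agrees with exactly one.

Let $\varphi_\gamma$ be $\varphi$ with the global constraints replaced by their truth values. Regard $X_1,\dots,X_s$ as colors of $G^\circ$. Two cells with the same type and labeling are exchanged by an automorphism that fixes everything else. By Lemma 2.1, we may delete cells until exactly $\bar x_{t,\lambda}$ remain for each pair $(t,\lambda)$, without changing the truth of $\varphi_\gamma$. The remaining colored graph is determined up to isomorphism by $\lambda_0$ and $\bar x$, and it has $2^{O(k^2\ell)}$ elements. We evaluate $\varphi_\gamma$ on it by brute force and discard the choice if it is false.

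For a surviving choice, a tuple with core labeling $\lambda_0$ is a solution that agrees with the choice exactly when the following conditions hold.

1. We have $x_{t,\lambda}=\bar x_{t,\lambda}$ if $\bar x_{t,\lambda}<\theta$, and $x_{t,\lambda}\ge\theta$ otherwise.
2. Each global constraint has the truth value given by $\gamma$. Every $|X_i|$ is an affine function of $x$ with coefficients in $[0,k^2]$, so this gives one inequality per constraint.
3. The local constraints hold at each $v\in S$. The number of arcs of $X_i$ leaving $v$ is an affine function of $x$ with coefficients in $[0,k]$.
4. We have $x_{t,\lambda}\le0$ whenever $\lambda$ violates a local constraint at a vertex of the cell. This can be tested on the representative, because all arcs leaving such a vertex belong to its cell.

These conditions form the required system. ∎

### 3.5 The whole algorithm

Given integer weights $w(u,i)$ for $u\in U$ and $i\in[s]$, the *weight* of $\mathbf X$ is $\sum_i\sum_{u\in X_i}w(u,i)$.

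**Theorem 3.6.** *Let $G$ be a colored graph with $n$ vertices and vertex integrity $k$, and consider an extended formula of size $\ell$.*

*(a) The number of solutions can be computed in time $2^{2^{O(k^2\ell)}}\tilde O(n)$.*

*(b) Given weights in binary, computing the minimum weight of a solution and the number of solutions of that weight is fixed-parameter tractable parameterized by $k+\ell$. A uniformly random solution of minimum weight can be generated in expected fixed-parameter time.*

*Proof.* Find a $\mathrm{vi}(k)$-set and apply Lemma 3.5. Each case is an instance of #Selection with one list per cell. The options of a cell of type $t$ are its labelings $\lambda$, and the vector of $\lambda$ is the column of $A$ indexed by $(t,\lambda)$. Here $\Delta=k^2\ell$, and each of $m$, $\omega$, and $T$ is $2^{O(k^2\ell)}$. The first bound of Corollary 3.3, summed over the cases, gives (a).

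For (b), let the cost of a labeling be its weight. Apply Theorem 3.4 to each case and add the weight of $\lambda_0$. Keep the cases that attain the overall minimum, and add their counts. To sample, draw a uniform index up to this total and output the corresponding selection. ∎

## 4 Extension to isomorphisms and linear orders

Set variables do not directly describe a bijection between large graphs or an ordering of the vertices. We now allow a solution to include such an object. Call $X\subseteq U$ a *subgraph* if, with every arc $(u,v)$, it also contains $u$ and $(v,u)$.

**Theorem 4.1.** *Counting the following objects is fixed-parameter tractable parameterized by $\mathrm{vi}(G)+\ell$:*

*(a) the pairs $(\mathbf X,\prec)$, where $\mathbf X$ is a solution, $\prec$ is a linear order on $V$, and $X_1$ is the set of arcs $(u,v)$ with $u\prec v$;*

*(b) the pairs $(\mathbf X,\pi)$, where $\mathbf X$ is a solution, $X_1$ and $X_2$ are subgraphs, and $\pi$ is an isomorphism from $X_1$ to $X_2$ as uncolored graphs.*

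Orders and bijections contribute factorials in the numerator, which Theorem 3.2 does not provide. The next theorem handles them.

**Theorem 4.2.** *Let $A\in[-\Delta,\Delta]^{m\times d}$ with $m,\Delta\ge1$, and let $b\in\mathbb Z^m$, $w\in\mathbb Q^d$, and $\varepsilon\in\{-1,0,1\}^d$. Let $n\ge1$ be given in unary. Then*
$$\Sigma=\sum_{x\in[0,n]^d,\ Ax\le b}\ \ \prod_{i=1}^d w_i^{x_i}\,(x_i!)^{\varepsilon_i}$$
*can be computed in time $(m\Delta+2)^{O(m+d)}$ times a polynomial in the input length.*

*Proof.* We may assume $|b_j|\le d\Delta n$ for all $j$. Add the rows $x_i\le n$, and give every row a slack variable with $w=1$ and $\varepsilon=0$. The sum now ranges over the nonnegative integer solutions of a system $A'x=b'$ with $O(m+d)$ rows and columns. All entries of these solutions are at most $N=2d\Delta n$.

Let $C$ be the product of $(n!)^d$ and the $n$th powers of the denominators of the $w_i$. Then $C\Sigma$ is an integer of polynomial bit length. By the Chinese remainder theorem, it suffices to compute $\Sigma$ modulo polynomially many odd primes $p>N$ that do not divide $C$. The smallest such primes are bounded by a polynomial in $N$ and the input length.

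Fix such a prime $p$. For $0\le x<p$, put $\bar x=p-1-x$. Wilson's theorem gives $x!\,\bar x!\equiv\pm1\pmod p$. Therefore
$$(x!)^{\varepsilon}\equiv\frac1{(x!)^{2-\varepsilon}\,(\bar x!)^2}\pmod p.\tag{6}$$

Replace each variable by $2-\varepsilon$ *copies* and two *complements*. For each copy and each complement of the same variable, add the equation that their sum is $p-1$. In $A'x=b'$, write a term $ax$ with $a>0$ using the first copy of $x$. Write a term with $a<0$ as $|a|\bar x-|a|(p-1)$, using the first complement.

We obtain a system $By=c$ whose nonnegative integer solutions correspond bijectively to those of $A'x=b'$ and have all entries below $p$. The matrix $B$ is nonnegative, has $O(m+d)$ rows, and has column sums in $[1,m\Delta+4]$. If $c$ has a negative entry, the sum is empty.

Otherwise, let $v_j\in[0,p-1]$ represent $w_i$ modulo $p$ if $y_j$ is the first copy of $x_i$, and let $v_j=1$ for all other $j$. Write $B_j$ for the $j$th column of $B$. By (6),
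$$\Sigma\equiv\sum_{y\ge0,\ By=c}\ \prod_j\frac{v_j^{y_j}}{y_j!}=[z^c]\exp\Big(\sum_jv_jz^{B_j}\Big)\pmod p .$$
Lemma 3.1 computes the rational number on the right. Its denominator in lowest terms is prime to $p$, so we can reduce it modulo $p$. ∎

*Proof of Theorem 4.1.* Let $S$ be a $\mathrm{vi}(k)$-set, where $k=\mathrm{vi}(G)$. Within a case of Lemma 3.5, the possible profiles are the nonnegative integer vectors $x$ with $Ax\le b$ and $\sum_\lambda x_{t,\lambda}=n_t$ for all $t$. The number of solutions with such a profile is
$$\prod_t n_t!\Big/\prod_{t,\lambda}x_{t,\lambda}!\ .\tag{7}$$

**Linear orders.** Enumerate a case and an order of $S$ whose forward arcs are exactly the core elements of $X_1$. This order has $|S|+1$ gaps. Split each variable $x_{t,\lambda}$ into variables $x_{t,\lambda,o}$. Here $o$ ranges over the orders on $S$ and the vertices of the representative cell that extend the order of $S$ and whose forward arcs in the cell are exactly the cell's elements of $X_1$. Formula (7) holds for these refined variables as well.

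Let $h_g(o)$ be the number of vertices that $o$ puts into gap $g$, and introduce the variable
$$y_g=\sum_{t,\lambda,o}h_g(o)\,x_{t,\lambda,o}.$$
Once each cell has an order, an order of $V$ is obtained by interleaving the cells independently in each gap. The number of ways to do so is
$$\prod_g y_g!\cdot\prod_{t,\lambda,o}\Big(\prod_g\frac1{h_g(o)!}\Big)^{x_{t,\lambda,o}} .$$
Multiply this by the refined form of (7) and sum over all profiles. Apart from the constant $\prod_tn_t!$, the result is a sum as in Theorem 4.2. Its parameters $m$, $d$, and $\Delta$ are bounded in terms of $k$ and $\ell$.

**Isomorphisms.** Give each vertex of $S$ its own color, and let $\varphi$ require that $X_1$ and $X_2$ are subgraphs. For each $v\in S$, add free variables $Y_v$ and $Z_v$, intended to be $\{\pi(v)\}$ and $\{\pi^{-1}(v)\}$. The formula requires that $Y_v$ consists of one vertex of $X_2$ if $v\in X_1$, and is empty otherwise. Likewise, $Z_v$ consists of one vertex of $X_1$ if $v\in X_2$, and is empty otherwise.

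For each $v\in S$ we use two marks, $v^+$ and $v^-$.

- If $v\in X_1$, put $v^+$ on $v$ in $X_1$ and on the vertex of $Y_v$ in $X_2$.
- If $v\in X_2$, put $v^-$ on the vertex of $Z_v$ in $X_1$ and on $v$ in $X_2$.

A vertex may carry several marks. The pairs $(\mathbf X,\pi)$ correspond bijectively to the solutions of the new formula together with a mark-preserving isomorphism. Such an isomorphism exists only if the marks define an isomorphism between the parts of $X_1$ and $X_2$ induced by their marked vertices. We add this first-order condition to the formula, whose size remains bounded in terms of $k$ and $\ell$.

A *piece* of $X_i$ is a component that remains after deleting its marked vertices. Annotate each vertex of a piece with the marks carried by its neighbors in $X_i$. All vertices of $S\cap X_i$ are marked, so every piece lies within one cell. The annotated pieces in a cell are determined by $\lambda_0$ and by the type and labeling of the cell. Hence, within a case, the number $c^i_\tau$ of pieces of $X_i$ in an annotated isomorphism class $\tau$ is a linear function of $x$ with coefficients in $[0,k]$. The number of classes $\tau$ is bounded in terms of $k$.

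A mark-preserving isomorphism amounts to a class-preserving bijection between the pieces, together with an annotation-preserving isomorphism for each matched pair. There is none unless $c^1_\tau=c^2_\tau$ for all $\tau$. If $c_\tau$ denotes the common value, their number is
$$\prod_\tau c_\tau!\ |\mathrm{Aut}(\tau)|^{c_\tau}.$$
Introduce the $c_\tau$ as variables, multiply by (7), and apply Theorem 4.2 to each case. ∎

## 5 Concluding remarks

We showed that the meta-theorem of Gima and Otachi extends to exact counting, weighted optimization, and uniform sampling, and that counting remains tractable when solutions include an isomorphism or an order.

Our parameter includes the coefficients of the global constraints. Arbitrary coefficients can be handled at an extra factor of $n^{O(s)}$, by enumerating the sizes $|X_i|$. For the decision problem no such factor is needed. The numbers of cases and variables in Lemma 3.5 do not depend on the coefficients, and integer feasibility in $d$ variables takes $d^{O(d)}$ times a polynomial [20]. This gives a double-exponential algorithm for exactly the problem of [16], and closes the gap noted there.

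We do not know whether counting remains fixed-parameter tractable with binary coefficients. It is also open whether Theorem 3.6(b) holds with a double-exponential dependence on $k$. Of the problems listed in [16] as lying outside their framework, we have not treated Locally Constrained Homomorphism.

## A Applications

### A.1 Problems parameterized by vertex integrity

Theorem 3.6 counts the intended objects whenever they determine all auxiliary variables. For example, a bounded-degree deletion set $X$ determines the set of arcs with no end in $X$, and a defensive alliance $X$ determines the set of arcs from $X$ to $V\setminus X$. In both cases the remaining condition is a local constraint. Fair vertex covers and equitable $r$-colorings, with $r$ as an additional parameter, are handled in the same way.

The decision versions of the next problems were solved individually in [3, 15].

**Corollary A.1.** *Counting the following objects is fixed-parameter tractable parameterized by the vertex integrity of the input graphs: the (induced) embeddings of one graph into another; the isomorphisms between (induced) subgraphs of two graphs with a given number of vertices or edges; and the vertex orders of imbalance at most a given bound.*

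*Proof.* For the first two, apply Theorem 4.1(b) to the disjoint union of the two graphs, with one color for each. Its vertex integrity is at most the sum of theirs.

The imbalance of an order is $\sum_v|2\,\mathrm{out}(v)-\deg(v)|$, where $\mathrm{out}(v)$ counts the forward arcs leaving $v$. Color the vertices of a $\mathrm{vi}(k)$-set $S$ individually. Vertices outside $S$ have degree less than $k$, so for each $j<k$ the formula can define the set $W_j$ of those that contribute $j$. For $v\in S$, it defines the set $Y_v$ of forward arcs leaving $v$. The condition
$$\sum_{j<k}j\,|W_j|+\sum_{v\in S}\big|2|Y_v|-\deg(v)\big|\le b$$
is a conjunction of $2^{|S|}$ global constraints. The order determines all variables, so Theorem 4.1(a) applies. ∎

### A.2 Neighborhood diversity

A graph has neighborhood diversity at most $k$ if its vertices can be partitioned into at most $k$ classes of twins. Each class is a clique or an independent set. In the logic $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ of [21], the formula is evaluated on $G$ itself, and $\alpha_i(v)$ constrains $|X_i\cap N(v)|$.

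**Theorem A.2.** *Counting and sampling the minimum-weight solutions of an $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ formula is fixed-parameter tractable parameterized by neighborhood diversity and $\ell$.*

*Proof.* Fix a class $C$ and an index $i$. Write $\alpha_i(v)=[l_v,u_v]$, and put $l=\max_{v\in C}l_v$ and $u=\min_{v\in C}u_v$. If $C$ is independent, then $y=|X_i\cap N(v)|$ is the same for all $v\in C$, and the constraints say $l\le y\le u$. If $C$ is a clique, then $y=|X_i\cap N[v]|$ is the same for all $v\in C$. The constraints then hold exactly when

- $l\le y\le u+1$,
- if $y=l$, no $v\in C$ with $l_v=l$ is in $X_i$, and
- if $y=u+1$, every $v\in C$ with $u_v=u$ is in $X_i$.

Thus a bounded number of new colors and uniquely determined variables turn all local constraints into global ones. Now take an empty core, and let the cells be single vertices, typed by class and colors. Two vertices of the same type are exchanged by an automorphism that fixes all others. The proofs of Lemma 3.5 and Theorem 3.6 therefore apply. ∎

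### A.3 Problems outside the logic

**Corollary A.3.** *The following numbers can be computed within the stated times.*

1. *The number of $x\in\{0,1\}^n$ with $Ax\le b$, for $A\in[-\Delta,\Delta]^{m\times n}$, in time $(\Delta+1)^{O(m^2)}n^{O(1)}$.*
2. *The number of perfect matchings of an $n$-vertex graph given by $k$ twin classes, in time $2^{O(k)}\tilde O(n)$.*
3. *The number of words of length $n$ with prescribed letter counts that a deterministic automaton with $q$ states and $r$ letters accepts, in time $(q+2)^{O(r)}n^{O(1)}$.*
4. *The number of simple graphs on $[n]$ with a given degree sequence of maximum degree $\Delta$, in time $f(\Delta)\,n^{O(1)}$.*

*Proof.* (1) Use the second bound of Corollary 3.3. Each column $A_i$ gives a list with vectors $0$ and $A_i$, so $T\le(2\Delta+1)^m$.

(2) Let $n$ be even and let the classes have sizes $n_1,\dots,n_k$. Let $P$ be the sum of $2z_iz_j$ over adjacent classes $i<j$ and of $z_i^2$ over the classes that are cliques. The answer is $2^{-n/2}\prod_in_i!\cdot[z_1^{n_1}\cdots z_k^{n_k}]\exp(P)$. Apply Lemma 3.1 with $d=2$.

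(3) Let $M_a$ be the transition matrix of the letter $a$. By Cramer's rule, the generating function of the accepted words is $P/Q$, where $Q=\det(I-\sum_az_aM_a)$. Both polynomials have degree at most $q$ and can be found by interpolation. Since $Q(0)=1$, the coefficient at $z^b$ with $|b|=n$ is $\sum_{h\le n}[z^b]P(1-Q)^h$. Apply Theorem 3.2.

(4) Let $\mathbf d$ be the degree sequence and put $P_h=\sum_ix_i^h$. The answer is the coefficient of $x^{\mathbf d}$ in
$$\prod_{i<j}(1+x_ix_j)=\exp\Big(\sum_{h\ge1}\frac{(-1)^{h-1}}{2h}\,(P_h^2-P_{2h})\Big).$$
We may drop all terms that involve $P_h$ with $h>\Delta$, which leaves at most $2\Delta$ terms in the exponent. Expand the exponential, with one summation variable for each term. Each summand contains a product $\prod_hP_h^{m_h}$ whose exponents are linear in these variables. Moreover,
$$[x^{\mathbf d}]\prod_hP_h^{m_h}=\Big(\prod_hm_h!\Big)\,[t^m]\prod_{i=1}^n g_{d_i}(t),\qquad\text{where } g_j(t)=[\xi^j]\exp\Big(\sum_{h\le\Delta}t_h\xi^h\Big).$$
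Group equal factors $g_j$ and expand their powers by the multinomial theorem. The result is a sum as in Theorem 4.2. Its matrix depends only on $\Delta$, and its variables are at most $(\Delta+1)n$. ∎

The exponent in (2) is optimal under #ETH, since $k\le n$ and perfect matchings cannot then be counted in time $2^{o(n)}$ [7]. The generating function in (4) is classical, and recurrences for regular graphs of fixed degree follow from Gessel's work [14].

Corollary 3.3 also solves the counting version of unit-cost Swap Bribery [4], under the Plurality or Borda rule, in fixed-parameter time in the number of candidates. Each voter is a list and each ranking is an option. The vector of an option records its score differences and its swap distance from the original vote.

## B #W[1]-hardness of two counting problems

Both problems below have fixed-parameter tractable decision versions [11, 15]. We give Turing reductions from counting multicolored cliques, a standard variant of the #W[1]-hard problem of counting cliques [12]. The input is a graph $H$ on $[N]$ with a partition $V_1,\dots,V_k$, and the task is to count the cliques with one vertex in each part. There are at most $N^k$ of them, so it suffices to find their number modulo $k$ primes larger than $N$.

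**Theorem B.1.** *Counting the integer solutions of $Ax\le b$, $0\le x\le u$, is #W[1]-hard parameterized by the number of rows of $A$. This holds even if $A$ has entries in $\{-1,0,1\}$ and all numbers are given in unary.*

*Proof.* Put $\eta(v)=(2N+1)v^2+v$ and $L=\eta(N)$. The sum $\eta(v)+\eta(w)$ determines $v+w$ and $v^2+w^2$, and hence $\{v,w\}$. Fix a prime $p>2L$.

We first show that any polynomial $g(\xi)$ with $g(0)=1$ is, modulo $p$ and $\xi^{2L+1}$, the generating function for the sum of a group of bounded variables. Choose $c_1,\dots,c_{2L}\in[0,p-1]$ successively so that $g\equiv\prod_h(1-\xi^h)^{c_h}$. Take $c_h$ variables with upper bound $h-1$. Each has generating function $(1-\xi^h)/(1-\xi)$. Add variables with upper bound $2L$ until the size of the group is a positive multiple of $p$. Their numerators are congruent to 1. The product of all denominators is also congruent to 1, because $(1-\xi)^p\equiv1-\xi^p\equiv1$.

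For each $i$, take a group with sum $y_i$ for the polynomial $1+\sum_{v\in V_i}\xi^{\eta(v)}$. For each $i<j$, take a group with sum $y_{ij}$ for $1+\sum\xi^{\eta(v)+\eta(w)}$, where the sum ranges over the edges $\{v,w\}$ between $V_i$ and $V_j$. Impose $1\le y_i\le L$ and $y_{ij}=y_i+y_j$. This takes $O(k^2)$ rows with entries in $\{-1,0,1\}$. Modulo $p$, a choice of the group sums contributes 1 if it encodes a multicolored clique, and 0 otherwise. ∎

**Theorem B.2.** *Counting the proper $q$-colorings that extend a given partial coloring, where $q$ is part of the input, is #W[1]-hard parameterized by vertex integrity.*

*Proof.* Fix an odd prime $p>N$ and put $q=p+2$. The colors include the vertices of $H$ and two spare colors. Create vertices $s_1,\dots,s_k$, and use precolored pendant vertices to force the color $c_i$ of $s_i$ into $V_i$. Add uncolored *test vertices* of two kinds.

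- For each nonadjacent pair $v\in V_i$, $w\in V_j$ with $i<j$, add a vertex adjacent to $s_i$, to $s_j$, and to two private pendants precolored $v$ and $w$. It has $q-4$ available colors, plus one if $c_i=v$, plus one if $c_j=w$.
- For each $v\in V_i$ that occurs in $\nu(v)$ such pairs, add $N-\nu(v)$ vertices. Each is adjacent to $s_i$ and to three private pendants, precolored with $v$ and the two spare colors. It has $q-4$ available colors, plus one if $c_i=v$.

Deleting $s_1,\dots,s_k$ leaves components with at most four vertices, so the vertex integrity is at most $k+4$.

Let $M$ be the number of test vertices, and fix $c_1,\dots,c_k$. If these do not form a clique, then some test vertex has $q-2=p$ available colors, and the choice contributes 0 modulo $p$. If they form a clique, then exactly $kN$ test vertices have $q-3\equiv-1$ available colors, and the others have $q-4\equiv-2$. The number of extensions is therefore congruent to the number of multicolored cliques times $(-1)^{kN}(-2)^{M-kN}$, which is invertible modulo $p$. ∎

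Consequently, unless $\mathrm{FPT}=\#\mathrm W[1]$, Precoloring Extension has no parameterized reduction to the problems of Theorems 3.6 and 4.1 that preserves the number of solutions.
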